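\documentclass[onecolumn, conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\so}{\mathrm{o}}
\newcommand{\lo}{\mathrm{O}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\PRC}{P_{\mathrm{RC}}}
\newcommand{\sqn}{\sqrt{n}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\title{Exact Asymptotics of the Optimal Error Probability\\ under a Constraint on Trellis Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\allowdisplaybreaks[4]

\begin{abstract}
The error probability of a random code is known very precisely, but such a code has no structure that a decoder can use.
This paper determines how many trellis states are needed to match it, and what is lost with fewer.
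For a discrete memoryless channel with a unique optimal input and positive dispersion, we find the limit of the smallest error probability over all tail-biting trellis codes, linear or not, with $\exp(\sigma\sqrt{nV})$ states and $\exp(nC-b\sqrt{nV})$ messages.
The limit is an explicit function of $(b,\sigma)$, given by a difference of two heat traces.
It replaces the normal approximation, which is recovered only as $\sigma\to\infty$.
For symmetric channels, matching the random coding error probability to within $\so(n^{-1/2})$ has a sharp threshold at $\exp(\frac12\sqrt{nV\log n})$ states.
We also find the threshold for matching it with vanishing relative error at fixed rates near capacity.
\end{abstract}

\section{Introduction}

Codes of moderate length are usually judged against random coding.
For a fixed error probability, Strassen \cite{strassen}, Hayashi \cite{hayashi} and Polyanskiy et al.\ \cite{ppv} showed that the best code with $\log M=nC-b\sqrt{nV}$ has error probability tending to $\Phi(-b)$, and that a random code attains this limit.
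Here $n$ is the length, $M$ the number of messages, $C$ the capacity, $V$ the dispersion and $\Phi$ the normal distribution function.
For a fixed rate, the random coding error probability was evaluated with vanishing relative error by Dobrushin \cite{dobrushin} and Gallager \cite{gallager_tight} in special cases, and by Honda \cite{honda} in general.

These benchmarks ignore the cost of decoding.
The classical measure of that cost for maximum likelihood decoding is the number $S$ of states of a trellis.
Yudkin \cite{yudkin}, Viterbi \cite{viterbi} and Forney \cite{forney} related $S$ to the error exponent of convolutional codes and of their terminations.
Exponents for tail-biting codes \cite{mawolf} were studied by Kudryashov and Zakharova \cite{kudryashov}.
Lower bounds on $S$ for general codes have mostly been stated in terms of minimum distance \cite{lafourcade} or through the cut-set bound \cite{wiberg}, \cite{cfv}.

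In numerical studies, tail-biting convolutional codes of large memory come very close to the random coding benchmark at short lengths \cite{coskun}.
An exponent cannot tell how close they can come, nor whether another trellis of the same size would do better.
To our knowledge, the counterpart of the normal approximation under a bound on $S$ has not been determined.

Here we determine it.
If $\log S=\sigma\sqrt{nV}$, then the optimal probability of correct decoding tends to the probability that a Brownian motion with drift $b$ on a circle has nonnegative total increment and loses at most $\sigma$ on every arc.
We evaluate this probability in closed form.
We then locate the number of states at which the random coding error probability is attained to the precision of the exact asymptotics, both for a fixed error probability and for a fixed rate.

Two questions are not settled here.
First, we do not decide whether a code of unlimited complexity can improve on the constant in the random coding asymptotics; see \cite{moulin} and \cite{taricco} for bounds on this gap.
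Second, our lower bounds concern trellises and not arbitrary decoding algorithms.

The difficulty lies in the converse.
One would like to say that the sent path has about $M^{\tau}/S$ alternatives on an arc of length $\tau n$.
For linear trellises this holds on average by their product structure \cite{koetter}, but for nonlinear trellises it is false.
We prove a weaker bound with one free parameter.
We then use log-concavity twice: once to show that time variation does not help, and once to show that the free parameter does not help.

\section{Preliminary}

Let $W$ be a channel with finite alphabets.
We assume throughout that its capacity-achieving input distribution $P$ is unique.
Let $Q$ be the corresponding output distribution and let
\[
\imath(x;y)=\log\frac{W(y|x)}{Q(y)}.
\]
Logarithms are natural.
Given the input $x$, the mean of $\imath(x;Y)$ is at most $C$, with equality if $P(x)>0$.
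Hence the variance $V$ of $\imath(X;Y)$ under $P\times W$ is also the average of the conditional variances.
We assume $V>0$.
The word \emph{symmetric} is used in the sense of \cite{gallager_book}.
For a symmetric channel, $P$ is uniform and the law of $\imath(x;Y)$ does not depend on $x$.

We write $\PRC(n,M)$ for the average error probability of $M$ codewords with i.i.d.\ letters of law $P$, under maximum likelihood decoding with ties broken uniformly.
For a set $I$ of times we put $\imath_I=\sum_{t\in I}\imath(X_t;Y_t)$, and $\imath_{\mathrm{all}}$ is the sum over all times.

\subsection{Trellis Codes}

Time is indexed by $\bbZ_n$.
An \emph{arc} is a set of cyclically consecutive times that is neither empty nor all of $\bbZ_n$.

\begin{definition}{\rm
A \emph{trellis code} of width at most $S$ consists of state sets $\mathcal S_t$ with $|\mathcal S_t|\le S$ and, for each $t\in\bbZ_n$, a finite set of edges from $\mathcal S_{t-1}$ to $\mathcal S_t$.
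Each edge is labeled by an input letter, and parallel edges are allowed.
The messages are the closed paths of length $n$.
They are equally likely, and a message is sent by sending its labels.
We denote by $P^*(n,M,S)$ the infimum of the average error probability over all such codes with at least $M$ messages and all decoders.
}\end{definition}

This is the general tail-biting model with one path per message.
Conventional trellises are the case $|\mathcal S_0|=1$.
Since the channel is memoryless, permuting the coordinates gives no further freedom.
Running the Viterbi algorithm from each initial state performs maximum likelihood decoding.

\subsection{Brownian Motion on a Circle}

Let $B$ be a standard Brownian motion on $[0,1]$ and put $A(t)=B(t)+bt$.
We identify $0$ with $1$, and write $A(I)$ for the increment of $A$ over an arc $I$ of the resulting circle.
Thus $A(I)$ is $A(t)-A(s)$ for $s\le t$, and $A(1)-A(s)+A(t)$ for an arc from $s$ to $t<s$.
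Define
\begin{equation}
\Psi(b,\sigma)=\Pr\bigl[A(1)\ge0,\ A(I)\ge-\sigma\ \text{for every arc }I\bigr].
\label{defpsi}
\end{equation}
Let $\Psi_k(b,\sigma)$ be the same probability with the end points of $I$ restricted to multiples of $1/k$.
Then $\Psi_k\downarrow\Psi$ along powers of two.

\subsection{Known Inequalities}

\begin{proposition}[Pr\'ekopa \cite{prekopa}]\label{prop_prekopa}
If $Z$ is a Gaussian vector and $K$ is a closed convex set of pairs $(z,a)$, then $a\mapsto\Pr[(Z,a)\in K]$ is log-concave.
\end{proposition}

In particular $\Psi_k$ and $\Psi$ are log-concave.
They are positive for $\sigma>0$, because $A$ stays close to the function $t\mapsto t$ with positive probability.
They are therefore continuous on $\bbR\times(0,\infty)$.

\begin{proposition}[Harris \cite{harris}]\label{prop_harris}
If $f_1,\dots,f_m$ are bounded, nonnegative, nonincreasing functions of the same independent random variables, then $\E\prod_jf_j\ge\prod_j\E f_j$.
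\end{proposition}

\begin{proposition}[see \cite{verduhan}, \cite{ppv}]\label{prop_vh}
Suppose that one of $N$ equally likely inputs $\mathbf X$ is sent over a channel $W'$ with output $\mathbf Y$.
For every decoder, every output distribution $Q'$ and every $\gamma>0$,
\[
\Pr\Bigl[\text{correct},\ \log\frac{W'(\mathbf Y|\mathbf X)}{Q'(\mathbf Y)}\le\log N-\gamma\Bigr]\le\e^{-\gamma}.
\]
\end{proposition}

Combine this with Shannon's bound $\PRC\le\Pr[\imath_{\mathrm{all}}\le\log M+\gamma]+\e^{-\gamma}$ and the Berry--Esseen theorem.
For $\log M=nC-b_n\sqrt{nV}$ we get
\begin{equation}
\PRC(n,M)=\Phi(-b_n)+\lo(n^{-1/2}\log n).
\label{rcnormal}
\end{equation}

\section{Exact Asymptotics for Fixed Error Probability}

In this section
\begin{equation}
\log M=nC-b_n\sqrt{nV},\qquad b_n\to b\in\bbR.
\label{regime}
\end{equation}
The following theorem is our main result.

\begin{theorem}\label{thm_main}
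If $\log S/\sqrt{nV}\to\sigma\in(0,\infty)$, then
\[
\lim_{n\to\infty}P^*(n,M,S)=1-\Psi(b,\sigma).
\]
\end{theorem}

The argument is outlined in Sect.~\ref{sec_outline} and given in full in Appendices \ref{app_count}--\ref{app_direct}.
The limit is attained by a tail-biting shift register with random labels.
Thus no irregular, time-varying or nonlinear state structure is better at this order.

We have $\Psi(b,\sigma)<\Phi(b)$ for every finite $\sigma$, with limits $\Phi(b)$ as $\sigma\to\infty$ and $0$ as $\sigma\to0$.
Since $P^*$ is monotone in $S$, the usual normal approximation holds if and only if $\log S/\sqn\to\infty$.
If $\log S=\so(\sqn)$, the error probability tends to one for every fixed $b$.

The limit can be computed from the roots of one scalar equation.

\begin{theorem}\label{thm_formula}
Let $\mu_1<\mu_2<\cdots$ be the eigenvalues of $-f''=\mu f$ on $[0,\sigma]$ with $f'(0)+bf(0)=0$ and $f(\sigma)=0$.
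Equivalently, they are the real solutions of $\sqrt\mu\cot(\sigma\sqrt\mu)=b$, where the left side is continued analytically to $\mu\le0$.
Then
\[
\Psi(b,\sigma)=\e^{-b^2/2}\sum_{j=1}^{\infty}\Bigl(\e^{-\mu_j/2}-\e^{-j^2\pi^2/(2\sigma^2)}\Bigr).
\]
\end{theorem}

This is proved in Appendix \ref{app_formula}.

In the regime \eqref{regime}, a bounded number of nats in $\log M$ corresponds to the scale $n^{-1/2}$ in the error probability.
The next theorem gives the width at which a trellis code matches random coding below this scale.

\begin{theorem}\label{thm_threshold}
Let $\log S/\sqrt{nV\log n}\to\alpha\in(0,\infty)$.
If $\alpha>1/2$, then
\[
P^*(n,M,S)\le\PRC(n,M)+\so(n^{-1/2}).
\]
If $\alpha<1/2$ and $W$ is symmetric, then
\[
P^*(n,M,S)=\PRC(n,M)+n^{-2\alpha^2+\so(1)}.
\]
\end{theorem}

The proof is in Appendix \ref{app_threshold}.

\section{Exact Asymptotics for Fixed Rate}

Let $E_0$ and $E_r$ be Gallager's function and the random coding exponent for the input $P$ \cite{gallager_book}.
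Fix $R$ with $E_0(1)<R<C$, and let $\rho\in(0,1)$ be the solution of
\[
E_0(\rho)=\rho R.
\]
This is the exponent that governs convolutional codes \cite{viterbi}.
It is not the slope of $E_r$.

\begin{theorem}\label{thm_rate}
Let $M=\lceil\e^{nR}\rceil$ and $n^{-1}\log S\to\varsigma\in(0,\infty)$.
If $\varsigma>E_r(R)/\rho$, then
\[
P^*(n,M,S)\le(1+\so(1))\PRC(n,M).
\]
Suppose instead that $\varsigma<E_r(R)/\rho$, that $W$ is symmetric and that
\begin{equation}
2E_r(R)\le\rho\,(R-E_0'(\rho)).
\label{half}
\end{equation}
Then $P^*(n,M,S)=\e^{-n\rho\varsigma+\so(n)}$, which is exponentially larger than $\PRC(n,M)$.
Condition \eqref{half} holds for all $R$ sufficiently close to $C$.
\end{theorem}

The first part shows that the expressions of \cite{honda} for the input $P$, including their constants and lattice oscillations, are attained with far fewer than $M$ states.
The achievability of the exponent alone is classical \cite{forney}, \cite{kudryashov}.
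The additions here are the factor $1+\so(1)$ and a converse for all nonlinear tail-biting trellises.
The proof is in Appendix \ref{app_rate}.

\section{Proof Outline of Theorem \ref{thm_main}}\label{sec_outline}

Fix a trellis code and let $\Pi$ be the sent path.
For an arc $I$, let $N_I$ be the number of closed paths that agree with $\Pi$ outside $I$.
Given $\Pi$ outside $I$, these paths are equally likely.
By Prop.~\ref{prop_vh}, correct decoding essentially requires $\imath_I\ge\log N_I$ for every $I$.

We therefore need lower bounds on $N_I$.
Let $k$ be even, and cut $\bbZ_n$ into $k$ consecutive blocks whose lengths differ by at most one.
For $i\in\bbZ_k$ and $1\le j\le k-1$, let $I_{i,j}$ be the arc formed by blocks $i+1,\dots,i+j$.

\begin{lemma}\label{lem_count}
Consider a trellis code of width at most $S$ with exactly $M$ messages, and let $\gamma>0$.
With probability at least $1-2k^2\e^{-\gamma}$ there is a number $c=c(\Pi)\ge0$ such that, for $1\le j\le k-1$,
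\[
\frac1k\sum_{i\in\bbZ_k}\log N_{I_{i,j}}\ge\frac jk\log M-\log S+c\Bigl(1-\frac{2j}k\Bigr)-k^2\gamma.
\]
\end{lemma}

A term such as the one containing $c$ is needed for long arcs.
The graphs of Ruzsa and Szemer\'edi \cite{ruzsa} give trellises of length three with $M=S^{2-\so(1)}$ in which every edge lies on exactly one closed path.
There $N_I=1$ for each arc of length two, although $\frac23\log M-\log S\sim\frac13\log S$.

A code with $c>0$ gains on long arcs and loses on short ones.
The second lemma shows that this exchange is never profitable.

\begin{lemma}\label{lem_gauss}
Let $Z_i$, $i\in\bbZ_k$, be independent $N(0,1/k)$ variables and put $Z_{i,j}=Z_{i+1}+\dots+Z_{i+j}$.
Suppose that for some $c\ge0$ the numbers $a_{i,j}$ satisfy
\[
\frac1k\sum_ia_{i,j}\ge-\frac jk\,b-\sigma+c\Bigl(1-\frac{2j}k\Bigr),\qquad1\le j\le k-1.
\]
Then
\[
\Pr\Bigl[\sum_iZ_i\ge-b,\ Z_{i,j}\ge a_{i,j}\ \text{for all }i,j\Bigr]\le\Psi_k(b,\sigma).
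\]
\end{lemma}

These two lemmas and the central limit theorem give the converse.

For the direct part we separate the competitors that share no edge with $\Pi$ from those that make shorter detours.
The former share edges with one another, so their scores are positively associated.
They are therefore no more harmful than independent codewords.
The latter are harmless unless $\imath_I$ falls about $\log S$ below $(|I|/n)\log M$ on some arc $I$.

\appendices

\section{Proofs of Lemmas \ref{lem_count} and \ref{lem_gauss}}\label{app_count}

For a discrete random variable $U$ with mass function $p$, write $\ell(U)=-\log p(U)$.
If $U$ takes at most $S$ values, then $\ell(U)\le\log S+\gamma$ except with probability $\e^{-\gamma}$.
If $D$ is both a function of $U$ and a function of $U'$, then
\[
\E\,\frac{p(U)\,p(U')}{p(U,U')\,p(D)}\le\sum_d\frac{p(d)^2}{p(d)}=1.
\]
By Markov's inequality, except with probability $\e^{-\gamma}$,
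\begin{equation}
\ell(U,U')+\ell(D)\le\ell(U)+\ell(U')+\gamma.
\label{submod}
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem_count}]
Let $\Pi_{i,j}$ be the part of $\Pi$ on $I_{i,j}$, including its two end states.
Let $\Pi_{i,0}$ be the state between blocks $i$ and $i+1$, and let $\Pi_{i,k}=\Pi$.
Put
\[
d_j=\frac1k\sum_i\ell(\Pi_{i,j})-\frac jk\log M,\qquad0\le j\le k.
\]
The part of $\Pi$ outside $I_{i,j}$ is $\Pi_{i+j,k-j}$, and its probability is $N_{I_{i,j}}/M$.
Hence
\begin{equation}
\frac1k\sum_i\log N_{I_{i,j}}=\frac jk\log M-d_{k-j}.
\label{Nd}
\end{equation}
We claim that, outside $k^2+k$ events of probability at most $\e^{-\gamma}$ each,
\begin{align}
d_0&\le\log S+\gamma,\label{d1}\\
d_{j+1}+d_{j-1}&\le2d_j+\gamma\qquad(1\le j\le k-1),\label{d2}\\
d_{k/2}&\le d_0+\gamma/2.\label{d3}
\end{align}
Inequality \eqref{d1} holds because each state takes at most $S$ values.
For \eqref{d2}, apply \eqref{submod} to $U=\Pi_{i,j}$, $U'=\Pi_{i+1,j}$ and $D=\Pi_{i+1,j-1}$.
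The pair $(U,U')$ is equivalent to $\Pi_{i,j+1}$, and we average over $i$.

For \eqref{d3}, note that the two halves of $\Pi$ are independent given the two states that separate them.
Thus
\[
\ell(\Pi_{i,k/2})+\ell(\Pi_{i+k/2,k/2})=\log M+\ell(\Pi_{i,0},\Pi_{i+k/2,0}).
\]
Bound the last term by \eqref{submod} with constant $D$, and average over $i$.

Now put $\tilde d_j=d_j-\gamma j^2/2$.
This sequence is concave by \eqref{d2}, and $\tilde d_{k/2}\le\tilde d_0$ by \eqref{d3}.
Its increment from $k/2-1$ to $k/2$ is therefore nonpositive, so
\[
c=\frac k2\bigl(\tilde d_{k/2-1}-\tilde d_{k/2}\bigr)\ge0.
\]
A concave sequence lies below the line through two consecutive terms.
Hence $\tilde d_j\le\tilde d_0+c(1-2j/k)$ for all $j$.
With \eqref{d1} and $1+k^2/2\le k^2$, this gives
\[
d_j\le\log S+c(1-2j/k)+k^2\gamma.
\]
Replace $j$ by $k-j$ and substitute in \eqref{Nd}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_gauss}]
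Denote the probability by $G(a)$.
It is log-concave in the array $a$ by Prop.~\ref{prop_prekopa}, and it is unchanged by cyclic shifts of the index $i$.
Replacing $a$ by the average of its $k$ shifts therefore does not decrease $G$.
Since $G$ is nonincreasing in each entry, we may assume
\[
a_{i,j}=-\tau_jb-\sigma+c(1-2\tau_j),\qquad\tau_j=j/k.
\]

Put $U=b+\sum_lZ_l$ and $\beta_{i,j}=Z_{i,j}-\tau_j\sum_lZ_l$.
The array $\beta$ is centered Gaussian and independent of $U$, and $\beta_{i+j,k-j}=-\beta_{i,j}$.
The constraints for an arc and for its complement are
\begin{align*}
\beta_{i,j}+\tau_jU&\ge-\sigma+c(1-2\tau_j),\\
-\beta_{i,j}+(1-\tau_j)U&\ge-\sigma-c(1-2\tau_j).
\end{align*}
Together they say that
\[
\bigl|\beta_{i,j}-(1-2\tau_j)(c+U/2)\bigr|\le\sigma+U/2.
\]

Fix $U=u\ge0$ and consider
\[
g(t)=\Pr\bigl[\,|\beta_{i,j}-(1-2\tau_j)t|\le\sigma+u/2\ \text{for all }i,j\,\bigr].
\]
This function is log-concave by Prop.~\ref{prop_prekopa}, and it is even because $\beta$ is symmetric.
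As in Anderson's inequality \cite{anderson}, it is then nonincreasing for $t\ge0$.
So $g(c+u/2)\le g(u/2)$.
Integrating over $u\ge0$ shows that $G(a)$ is at most its value for $c=0$, which is $\Psi_k(b,\sigma)$.
\end{proof}

\section{Converse Part of Theorem \ref{thm_main}}\label{app_converse}

Fix an even $k$ and a small $\eta>0$, and put $\gamma=\log n$.
Take any trellis code of width at most $S$ with at least $M$ messages, and any decoder.
Call a path \emph{regular} if the type of its labels on each of the $k$ blocks is within $\eta$ of $P$.

\emph{Irregular paths.}
Fix block types $(P_1,\dots,P_k)$, at least one of which is farther than $\eta$ from $P$.
Let $Q'$ be the product distribution that uses the output law of $P_i$ on block $i$.
For a path with these types, the log-likelihood ratio against $Q'$ has variance $\lo(n)$, uniformly in the types.
Its mean is at most $n(C-\delta)$, where $\delta=\delta(\eta,k)>0$ because $P$ is unique.

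By Chebyshev's inequality, this ratio exceeds $n(C-\delta/2)$ with conditional probability $\lo(1/n)$.
By Prop.~\ref{prop_vh}, the probability that it does not exceed this value and that decoding is correct is at most $\e^{-n\delta/4}$ for large $n$.
There are polynomially many choices of types, so
\begin{equation}
\Pr[\text{correct},\ \Pi\text{ is not regular}]=\lo(1/n).
\label{irregular}
\end{equation}

\emph{Regular paths.}
For $I=I_{i,j}$, condition on the path and the outputs outside $I$.
The part of the path on $I$ is then uniform over $N_I$ possibilities, and Prop.~\ref{prop_vh} gives
\[
\Pr[\text{correct},\ \imath_I\le\log N_I-\gamma]\le1/n.
\]
In the same way, $\Pr[\text{correct},\ \imath_{\mathrm{all}}\le\log M-\gamma]\le1/n$.
Up to probability $\lo(1/n)$, correct decoding therefore requires that $\Pi$ be regular, that it satisfy the conclusion of Lemma \ref{lem_count}, and that
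\begin{equation}
\imath_{\mathrm{all}}\ge\log M-\gamma,\qquad\imath_{I_{i,j}}\ge\log N_{I_{i,j}}-\gamma\quad\text{for all }i,j.
\label{necessary}
\end{equation}

Fix such a path.
The $k$ block sums of $\imath$ are independent.
Subtract from each $C$ times the block length, and divide by $\sqrt{nV}$.
The resulting variables have nonpositive means and variances $1/k+\lo(\eta+1/n)$.
The event \eqref{necessary} is increasing in each of them.
We may therefore raise the means to zero and then replace the variables one at a time by $Z_1,\dots,Z_k$.
By the Berry--Esseen theorem this costs $\lo(\eta+n^{-1/2})$, uniformly in the thresholds.

The normalized thresholds are
\[
a_{i,j}=\frac{\log N_{I_{i,j}}-\gamma-|I_{i,j}|\,C}{\sqrt{nV}},
\]
and the average of $|I_{i,j}|$ over $i$ is $jn/k$.
By Lemma \ref{lem_count} they satisfy the hypothesis of Lemma \ref{lem_gauss} with parameters
\begin{equation}
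b_n'=b_n+\frac{\gamma}{\sqrt{nV}},\qquad\sigma_n'=\frac{\log S+(k^2+1)\gamma}{\sqrt{nV}}.
\label{primes}
\end{equation}
Having more than $M$ messages only strengthens that hypothesis.
Consequently
\begin{equation}
1-P^*(n,M,S)\le\Psi_k(b_n',\sigma_n')+\lo(\eta)+\lo(n^{-1/2}),
\label{conv}
\end{equation}
where the first implied constant does not depend on $\eta$.
Let $n\to\infty$, then $\eta\to0$, then $k\to\infty$ through powers of two.
We obtain $\liminf P^*\ge1-\Psi(b,\sigma)$.
\hfill$\blacksquare$

\medskip
For a symmetric channel the terms $\imath(X_t;Y_t)$ are i.i.d.\ for every path.
There is then no need to distinguish regular paths, and \eqref{conv} holds for every sequence $S$ without the term $\lo(\eta)$.

\section{Direct Part of Theorem \ref{thm_main}}\label{app_direct}

We first compare a trellis ensemble with random coding at finite length.
For $s>0$ put
\[
\imath^{(s)}(x;y)=\log\frac{W(y|x)^s}{\sum_{x'}P(x')W(y|x')^s},
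\]
so that $\imath^{(1)}=\imath$.
In this appendix the pairs $(X_t,Y_t)$ are i.i.d.\ with law $P\times W$.

\begin{lemma}\label{lem_direct}
Let $M\ge n\ge2$, $S\ge4n$ and $R=n^{-1}\log M$.
There is an integer $M'\in[M,(1+1/n)M]$ such that, for every $s>0$,
\[
P^*(n,M,S)\le(1+2/n)\,\PRC(n,M)+\E\bigl[\kappa\min\{1,U_s\}\bigr].
\]
Here $\kappa$ is the conditional probability of correct decoding for a random code of size $M'$, given the sent word and the output, and
\[
U_s=\frac{16n^2\e^R}{S}\sum_{\text{arcs }I}\exp\bigl(|I|R-\imath^{(s)}_I\bigr).
\]
\end{lemma}

\begin{proof}
\emph{The ensemble.}
Choose an integer $K\ge0$ with $n\le M/2^K<2n$.
Put $q=\lceil M/2^K\rceil$ and $M'=q2^K$.
Let $q_t=2^{\lfloor tK/n\rfloor-\lfloor(t-1)K/n\rfloor}$ for $1\le t\le n$, except that $q_n$ is further multiplied by $q$.
Then $\prod_tq_t=M'$, and for every arc $I$,
\begin{equation}
\prod_{t\in I}q_t\le4n\,\e^{|I|R}.
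\label{radix}
\end{equation}

Let $L=\min\{n-1,\lfloor R^{-1}\log(S/4n)\rfloor\}$.
A message is a cyclic sequence $u$ with $u_t\in\{1,\dots,q_t\}$.
Its state at time $t$ is $(u_{t-L+1},\dots,u_t)$, and its edge at time $t$ is $(u_{t-L},\dots,u_t)$.
The closed paths are exactly the $M'$ messages, and the width is at most $S$ by \eqref{radix}.
Label all edges independently with law $P$.
The decoder maximizes the likelihood, and breaks ties in favor of the largest of i.i.d.\ uniform marks attached to the messages.

Condition on the sent message $u$, its labels and the output.
The \emph{score} of an edge is the log-likelihood of its label, possibly $-\infty$.
The scores of the edges off the sent path are independent.
Another message $u'$ leaves the sent path on the set
\[
\bigcup_{t:\,u_t'\ne u_t}\{t,\dots,t+L\}.
\]
Call $u'$ \emph{full} if this set is $\bbZ_n$, and \emph{partial} otherwise.

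\emph{Partial competitors.}
Let $F$ be the event that every partial competitor has a strictly smaller score than $u$.
If $L=n-1$, there are no partial competitors.
Otherwise $\e^{-LR}\le4n\e^R/S$.

The set on which a partial competitor leaves the sent path is a union of maximal arcs.
Following the competitor on just one of these arcs, and $u$ elsewhere, gives another message.
Score differences add over the arcs, so it suffices to consider competitors that leave the sent path on a single arc $I$.

Such a competitor can differ from $u$ only in the first $|I|-L$ positions of $I$.
By \eqref{radix} there are at most $4n\e^{(|I|-L)R}$ of them.
By Markov's inequality, each scores at least as much as $u$ with probability at most $\exp(-\imath^{(s)}_I)$.
Hence $\Pr[F]\ge1-\min\{1,U_s\}$.

\emph{Full competitors.}
Let $w$ be the score of $u$, and condition also on its mark $v$.
Let $f_v(z)$ equal $1$ for $z<w$, $v$ for $z=w$, and $0$ for $z>w$.
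Given all labels, the probability of correct decoding is at least
\[
\mathbf 1_F\prod_{u'\text{ full}}f_v(\text{score of }u').
\]
Every factor is a nonincreasing function of the edge scores.
Each full competitor has i.i.d.\ labels, so its factor has the same mean $m_v\le1$ as for an independent random codeword.
By Prop.~\ref{prop_harris}, the expectation is at least $\Pr[F]\,m_v^{M'-1}$.

Since $\int_0^1m_v^{M'-1}\,\rd v=\kappa$, the average error probability of the ensemble is at most
\[
\PRC(n,M')+\E[\kappa\min\{1,U_s\}].
\]
Finally, $1-m_v^{x}$ is concave in $x$ and vanishes at $x=0$.
This gives $\PRC(n,M')\le\frac{M'-1}{M-1}\PRC(n,M)\le(1+2/n)\PRC(n,M)$.
\end{proof}

Assume now \eqref{regime}, take $s=1$, and define
\begin{equation}
\mathcal B=\Bigl\{\imath_{\mathrm{all}}-nR\ge-\log n,\ \min_I\,(\imath_I-|I|R)\le-\log S+6\log n\Bigr\}.
\label{defB}
\end{equation}
Applying Prop.~\ref{prop_vh} to each realization of the random code gives
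\[
\E[\kappa\,;\ \imath_{\mathrm{all}}<nR-\log n]\le1/n.
\]
If the second condition in \eqref{defB} fails, then $U_1=\lo(n^{-2})$, because there are fewer than $n^2$ arcs.
Lemma \ref{lem_direct} therefore yields
\begin{equation}
P^*(n,M,S)\le\PRC(n,M)+\Pr[\mathcal B]+\lo(1/n).
\label{direct}
\end{equation}

By Donsker's theorem, the partial sums of $(\imath(X_t;Y_t)-R)/\sqrt{nV}$ converge to the process $A$.
Since $\Psi$ is continuous in $\sigma$,
\[
\limsup_{n\to\infty}\Pr[\mathcal B]\le\Pr\Bigl[A(1)\ge0,\ \inf_IA(I)\le-\sigma\Bigr]=\Phi(b)-\Psi(b,\sigma).
\]
Together with \eqref{rcnormal} this gives $\limsup P^*\le1-\Psi(b,\sigma)$, and Theorem \ref{thm_main} is proved.
\hfill$\blacksquare$

\section{Proof of Theorem \ref{thm_formula}}\label{app_formula}

We express \eqref{defpsi} through the periodic solution of a reflected motion, in the manner of Loynes's construction for queues \cite{loynes}.
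For $x\ge0$ put
\[
H^x(t)=\max\Bigl\{x,\max_{s\le t}A(s)\Bigr\}-A(t),\qquad D=\max_{s\le1}A(s)-A(1).
\]
The process $H^x$ is Brownian motion with drift $-b$, started at $x$ and reflected at $0$.

The value $H^D(t)$ is the maximum of $A(s)-A(t)$ over $s\le t$ and of $A(s)-A(1)-A(t)$ over all $s$.
If $A(1)\ge0$, the terms of the second kind with $s\le t$ are redundant.
In that case $H^D(t)$ is the largest loss of $A$ on an arc ending at $t$.
Therefore
\begin{equation}
\Psi(b,\sigma)=\Pr\Bigl[A(1)>0,\ \max_tH^D(t)<\sigma\Bigr].
\label{queue}
\end{equation}
The strict inequalities are allowed because $\Psi$ is continuous.

Let $p(x,y)$ be the transition density at time one of the reflected motion killed at $\sigma$.
Let $p_0(x,y)$ be that of the motion killed at both $0$ and $\sigma$.
Their difference accounts for the paths that touch $0$.
The process $H^x$ touches $0$ by time one exactly when $A(1)\ge x-D$, and then $H^x(1)=D$.
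For $0<x<\sigma$ and bounded $g$ we thus have
\[
\int g(y)\,(p-p_0)(x,y)\,\rd y=\E\Bigl[g(D)\,;\ A(1)\ge x-D,\ \max_tH^x(t)<\sigma\Bigr].
\]
Take $g=\delta^{-1}\mathbf 1_{[x,x+\delta]}$ and integrate over $x$.
The right side becomes
\[
\E\Bigl[\frac1\delta\int_{\max\{D-\delta,0\}}^{D}\mathbf 1\Bigl\{A(1)\ge x-D,\ \max_tH^x(t)<\sigma\Bigr\}\rd x\Bigr].
\]
We have $D>0$ almost surely, and $H^x$ is Lipschitz in $x$.
By bounded convergence this expression tends to \eqref{queue} as $\delta\to0$.
Both densities are continuous on $[0,\sigma]^2$, so
\[
\Psi(b,\sigma)=\int_0^\sigma p(x,x)\,\rd x-\int_0^\sigma p_0(x,x)\,\rd x.
\]

Both semigroups have generator $h\mapsto\frac12h''-bh'$, with $h(\sigma)=0$.
The other boundary condition is $h'(0)=0$ for $p$ and $h(0)=0$ for $p_0$.
The substitution $h=\e^{bx}f$ turns the generator into $f\mapsto\frac12f''-\frac12b^2f$.
It turns the conditions at $0$ into $f'(0)+bf(0)=0$ and $f(0)=0$, respectively.
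By the Sturm--Liouville expansions, the two integrals equal $\sum_j\e^{-(b^2+\mu_j)/2}$ and $\sum_j\e^{-(b^2+j^2\pi^2/\sigma^2)/2}$.
The equation for $\mu_j$ follows by inserting $f(x)=\sin(\sqrt\mu\,(\sigma-x))/\sqrt\mu$.
\hfill$\blacksquare$

\section{Proof of Theorem \ref{thm_threshold}}\label{app_threshold}

\emph{Upper bound.}
By \eqref{direct}, both upper bounds follow once we show that
\begin{equation}
\Pr[\mathcal B]\le n^{-2\alpha^2+\so(1)}+\lo(1/n).
\label{Bbound}
\end{equation}
The variables $\xi_t=\imath(X_t;Y_t)-C$ are i.i.d., bounded and centered.
Put
\[
\beta(t)=\sum_{r\le t}\xi_r-\frac tn\sum_{r\le n}\xi_r,
\]
which is a function on $\bbZ_n$.
Its increment over an arc $I$ of length $\tau n$ equals $(\imath_I-|I|R)-\tau(\imath_{\mathrm{all}}-nR)$.
On $\mathcal B$, some such increment is therefore at most $-\log S+7\log n$.

Cut $\bbZ_n$ into $k=\lceil\log^2n\rceil$ nearly equal blocks.
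By Hoeffding's maximal inequality, $\beta$ oscillates by more than $\sqn$ within some block with probability at most $k\e^{-\Omega(k)}=\lo(1/n)$.
Otherwise, one of the at most $k^2$ arcs made of whole blocks has increment at most $-(1-\so(1))\log S$.

Each such increment is a sum of independent, bounded, centered terms, with variance $n\tau(1-\tau)V\le nV/4$.
Bernstein's inequality bounds the probability for one arc by
\[
\exp\Bigl(-(1-\so(1))\frac{2\log^2S}{nV}\Bigr)=n^{-2\alpha^2+\so(1)}.
\]
This proves \eqref{Bbound}.

\emph{Lower bound.}
Let $W$ be symmetric and $\alpha<1/2$.
Use \eqref{conv} with $k=2$ and without the term $\lo(\eta)$.
In the notation of the proof of Lemma \ref{lem_gauss}, $\beta_{0,1}$ is $N(0,1/4)$ and independent of $U\sim N(b_n',1)$.
Hence
\begin{align*}
\Phi(b_n')-\Psi_2(b_n',\sigma_n')&=\Pr\bigl[U\ge0,\ |\beta_{0,1}|>\sigma_n'+U/2\bigr]\\
&\ge\Pr[0\le U\le1]\;\Phi(-2\sigma_n'-1)=n^{-2\alpha^2+\so(1)},
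\end{align*}
because $\sigma_n'=(\alpha+\so(1))\sqrt{\log n}$.
By \eqref{rcnormal} and \eqref{primes},
\[
P^*(n,M,S)-\PRC(n,M)\ge n^{-2\alpha^2+\so(1)}-\lo(n^{-1/2}\log n).
\]
The first term dominates since $2\alpha^2<1/2$.
\hfill$\blacksquare$

\section{Proof of Theorem \ref{thm_rate}}\label{app_rate}

\emph{Upper bounds.}
Apply Lemma \ref{lem_direct} with $s=1/(1+\rho)$.
For this value, $\E\exp(-\rho\,\imath^{(s)}(X;Y))=\e^{-E_0(\rho)}=\e^{-\rho R}$.
Since $\kappa\min\{1,U_s\}\le U_s^\rho$ and $x\mapsto x^\rho$ is subadditive,
\[
P^*(n,M,S)\le(1+2/n)\,\PRC(n,M)+\lo(n^4S^{-\rho}).
\]
We have $\PRC(n,M)=\e^{-nE_r(R)+\so(n)}$; see \cite{honda}.
The upper bounds in both parts follow.

\emph{Lower bound.}
For a symmetric channel, $P$ maximizes Gallager's function at every value of its parameter.
The function $E_0$ is strictly concave because $V>0$.
Put $r=E_0'(\rho)<R$.
The sphere-packing exponent $E_{\mathrm{sp}}$ is continuous at $r$, and
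\[
E_{\mathrm{sp}}(r)=E_0(\rho)-\rho r=\rho(R-r).
\]
Let $\tau=\varsigma/(R-r)$.
By \eqref{half} and $\varsigma<E_r(R)/\rho$, we have $\tau<1/2$.

Choose $j/k<1/2$ close to $\tau$, with $k$ even, and apply Lemma \ref{lem_count} with $\gamma=\sqn$.
The term containing $c$ is nonnegative.
For large $n$, some fixed arc $I=I_{i,j}$ therefore satisfies
\[
\log N_I\ge n\Bigl(\frac jkR-\varsigma\Bigr)-\so(n)
\]
with probability at least $1/(2k)$.
This event is determined by the path outside $I$.

Reveal that part of the path to the decoder.
What remains is a block code of length $|I|$ with $N_I$ equally likely messages.
The sphere-packing bound \cite{sgb} says that codes of length $m$ and rate at least $r'$ have error probability at least $\exp(-mE_{\mathrm{sp}}(r'-\so(1))-\so(m))$.
Thus
\[
\limsup_{n\to\infty}-\frac1n\log P^*(n,M,S)\le\frac jk\,E_{\mathrm{sp}}\Bigl(R-\frac kj\varsigma\Bigr).
\]
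As $j/k\to\tau$, the right side tends to $\tau E_{\mathrm{sp}}(r)=\rho\varsigma$.

\emph{Condition \eqref{half}.}
Let $\delta=C-R\to0$.
From $E_0'(0)=C$ and $E_0''(0)=-V$ we get
\[
\rho\sim\frac{2\delta}V,\qquad R-r\sim\delta,\qquad E_r(R)\sim\frac{\delta^2}{2V}.
\]
Hence $E_r(R)/(\rho(R-r))\to1/4$, and \eqref{half} holds near capacity.
\hfill$\blacksquare$

\end{document}
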